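\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\br}{\bm{r}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\marg}{marg}

\title{Quota Mechanisms: A Short Proof \\ of Finite-Sample Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An agent whose cases do not fit his quota must misreport some of them, and he may choose to misreport many more. Ball and Kattwinkel found the sharp bound on the resulting decision error. We give a short, self-contained proof of their theorem. Each agent submits the optimal report nearest to the truth. His types can then be numbered so that every lie is an overstatement. Because the quota fixes his mean report, the bound follows from comparing two means. The proof needs neither an optimal transport formulation nor a decomposition of the lies into paths or cycles.
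\end{abstract}

\section{Introduction}

Organizations that cannot pay for information often ration the answers they will accept. A firm lets a manager give the top rating to only a tenth of his staff. A funding agency requires a reviewer to spread his scores over the whole scale. Under such a quota, favoring one case means passing over another, and this tradeoff disciplines the agent's reports.

The realized cases, however, seldom fit the quota exactly. The agent must then misreport some case. That lie uses up a report that another case deserved, which forces a second lie, and so on. How far can this go?

\citet[hereafter BK]{BK} answer the question in their main result, Theorem~1. If the social choice function is cyclically monotone, then the quota mechanism has an equilibrium in which an agent with $m$ possible types contributes at most $(m-1)\|q-p\|$ to the frequency of wrong decisions. Here $q$ is his quota, $p$ is the distribution of his realized types, and the distance is total variation. No mechanism without transfers guarantees a smaller constant. To prove the bound, BK recast the agent's problem as an optimal transport problem and select a solution with no cycle of lies. They then balance this solution with an auxiliary coupling, decompose the sum into weighted cycles, and count the original and auxiliary edges in each cycle.

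We show that the balancing, the decomposition, and the count can all be dropped. If there is no cycle of lies, then the types can be numbered $1,\ldots,m$ so that every lie is an overstatement. Let $a$ be the true type and $b$ the reported type on a randomly chosen case. Then $a$ has distribution $p$, $b$ has distribution $q$, and $b\geq a$. Hence
\begin{equation}\label{eq:idea}
  \Prob(b\neq a)\;\leq\;\E[b]-\E[a]\;\leq\;(m-1)\|q-p\|.
\end{equation}

We also shorten the construction of the equilibrium. Among his optimal reports, each agent picks the one closest to the truth in Euclidean distance. This choice is unique, so it treats the cases symmetrically, which is what the equilibrium argument needs. It has no cycle of lies, which is what \eqref{eq:idea} needs. The whole proof can therefore be carried out in the message space of the mechanism.

The same argument gives two small refinements. Theorem~\ref{thm:exact} finds each agent's exact constant for every number of cases. Theorem~\ref{thm:Lip} recovers BK's Lipschitz bound for optimal couplings, with a separate constant for each marginal.

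After a review of earlier proofs in Section~\ref{sec:lit}, we set up the model in Section~\ref{sec:model} and work through an example in Section~\ref{sec:example}. Section~\ref{sec:main} states BK's theorem and compares the two proofs. The refinements are in Section~\ref{sec:ext}, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:main} contains the complete proof of BK's theorem, and Appendix~\ref{app:ext} proves the refinements.

\subsection{Related literature}\label{sec:lit}

The study of general quota mechanisms begins with \citet[hereafter JS]{JS}. Two ingredients of our proof go back to that paper: strategies that ignore the labels of the problems, and the removal of lies that merely permute the truth. \citet{MMY} bring in cyclical monotonicity, the condition that characterizes implementation with transfers \citep{Rochet}; see also the corrigendum by \citet{BKcorr}.

The closest works are \citet{BJK} and BK. The first obtains the factor $m-1$ for deterministic reports. It represents the reports as a multigraph, adds edges until the graph is balanced, and partitions the edges into cycles. BK's Lemma~2 carries this argument over to probability measures. These are the simplest earlier proofs of the bound that we know. From BK we take the theorem, the mechanism, and the idea of ruling out cycles by breaking ties toward the truth; they do so by maximizing the probability of a truthful report. Our tightness example is a light modification of theirs.

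The tools that we substitute are classical. Numbering the vertices of an acyclic graph is topological sorting \citep{Kahn}, and Appendix~\ref{app:ext} uses the height function of \citet{Mirsky}. Summing potential differences against a flow is standard in network theory \citep{AMO}. Selecting a solution of a linear program by Euclidean projection is studied by \citet{Mangasarian}. Our contribution is to observe that these tools make the decomposition unnecessary.

\section{Model}\label{sec:model}

\subsection{Setting}

We use BK's model and notation. Each agent $i=1,\ldots,n$ has a finite type set $\Theta_i$, a full-support prior $\pi_i\in\Delta(\Theta_i)$, and a bounded measurable utility $u_i\colon\XX\times\Theta_i\to\R$, where $\XX$ is a measurable space of decisions. Write $\Theta=\prod_i\Theta_i$. The principal wishes to apply a social choice function $x\colon\Theta\to\Delta(\XX)$. Utilities and social choice functions are extended to lotteries by linearity.

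This problem is repeated in $K$ copies, indexed by superscripts. Agent $i$ privately observes $\bt_i=(\theta_i^1,\ldots,\theta_i^K)$, whose entries are independent draws from $\pi_i$. Different agents' vectors are independent. An agent's payoff is his average utility over the $K$ problems. We write $\bt=(\bt_1,\ldots,\bt_n)$, and $\theta^k\in\Theta$ for the type profile on problem $k$. The empirical distribution of $\bt_i$ is
\[
  \marg\bt_i=\frac1K\sum_{k=1}^K\delta_{\theta_i^k},
\]
where $\delta_a$ is the unit mass at $a$. For probability measures $\mu$ and $\nu$, let $\|\mu-\nu\|=\sup_S|\mu(S)-\nu(S)|$, with $S$ ranging over measurable sets.

\subsection{Linking mechanisms and quota mechanisms}

A \emph{linking mechanism} $(M,g)$ gives each agent a message set $M_i$ and maps each message profile in $M=\prod_iM_i$ to $K$ decision lotteries $g^1,\ldots,g^K$. There are no transfers. For a possibly mixed strategy profile $\sigma$, let $g^k(\sigma(\bt))$ be the lottery that results on problem $k$ at the realization $\bt$.

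Given quotas $q=(q_1,\ldots,q_n)\in\prod_i\Delta(\Theta_i)$, the \emph{$(x,q)$-quota mechanism} has
\[
  M_i=\Bigl\{\br_i\in[\Delta(\Theta_i)]^K:\frac1K\sum_{k=1}^Kr_i^k=q_i\Bigr\},
  \qquad
  g^k(\br)=x(r_1^k\otimes\cdots\otimes r_n^k).
\]
Thus the decision on problem $k$ is obtained by evaluating $x$ at independent draws from $r_1^k,\ldots,r_n^k$.

\section{Simple example of counting lies}\label{sec:example}

A single agent has four possible types $A,B,C,D$ and faces six problems. His quota requires one $A$, one $B$, two $C$s, and two $D$s. The table shows his types and two reports that meet the quota.
\[
\begin{array}{l|cccccc}
  \text{problem} & 1&2&3&4&5&6\\ \hline
  \text{true type} & A&A&B&C&C&D\\
  \text{first report} & A&B&C&D&D&C\\
  \text{second report} & A&B&C&D&C&D
\end{array}
\]
The first report contains a cycle of lies: it swaps $C$ and $D$ on the last two problems. Undoing the swap gives the second report, which the agent weakly prefers if the social choice function is cyclically monotone.

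In the second report, every lie is an overstatement under the numbering $A=1$, $B=2$, $C=3$, $D=4$. The true types add up to $14$. Every report that meets the quota adds up to $17$. So there is room for at most three lies.

Another cycle-free report may call for another numbering. But the agent has exactly one $A$ too many and one $D$ too few, so the gap between the two totals is always the number given to $D$ minus the number given to $A$. This gap never exceeds three.

\section{Finite-sample decision error}\label{sec:main}

Fix $x$ and $q$. Suppose that agent $i$ has type $a$ on some problem and reports $b$, while the other agents' reports are drawn from $q_{-i}=\bigotimes_{j\neq i}q_j$. His expected utility on that problem is
\[
  v_i(b\mid a)=\E_{\theta_{-i}\sim q_{-i}}\bigl[u_i(x(b,\theta_{-i}),a)\bigr].
\]
The function $x$ is \emph{$q$-cyclically monotone} if
\begin{equation}\label{eq:CM}
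  \sum_{j=1}^Jv_i(a_j\mid a_j)\geq\sum_{j=1}^Jv_i(a_{j+1}\mid a_j)
\end{equation}
for every agent $i$, every $J\geq2$, and all $a_1,\ldots,a_J\in\Theta_i$, with $a_{J+1}=a_1$. When $n=1$, we have $v(b\mid a)=u(x(b),a)$, and the condition does not involve $q$.

The following is BK's Theorem~1. Part~\ref{it:tight} spells out their optimality claim in the sense in which they define and prove it.

\begin{thm}[Optimal ex-post error bound]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{it:upper} Let $q$ be any quota profile and let $x$ be $q$-cyclically monotone. For every $K$, the $(x,q)$-quota mechanism has a pure Bayes--Nash equilibrium $\sigma$ such that, at every $\bt\in\Theta^K$,
\begin{equation}\label{eq:bound}
  \frac1K\sum_{k=1}^K\|g^k(\sigma(\bt))-x(\theta^k)\|
  \leq\sum_{i=1}^n(|\Theta_i|-1)\|q_i-\marg\bt_i\|.
\end{equation}
\item\label{it:tight} Let $n=1$ and $K\geq|\Theta|\geq2$. There exist $(\XX,u)$, a cyclically monotone $x$, and a quota $q$ for which no equilibrium of any linking mechanism satisfies \eqref{eq:bound} at every $\bt$ with a constant smaller than $|\Theta|-1$.
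\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:main}. For part~\ref{it:upper}, each agent optimizes against the conjecture that his opponents' reports follow $q_{-i}$ on every problem, and he takes the solution nearest to the truth. Symmetry and the quotas make the conjecture correct. A cycle of lies could be reduced at no cost to the agent, bringing him nearer to the truth, so there is none. Then \eqref{eq:idea} applies.

For part~\ref{it:tight}, we give the agent one unit of utility for each overstatement. He can collect $|\Theta|-1$ units by imitating a type vector that fits the quota. To deter him, any mechanism must concede at least that many wrong decisions in expectation.

\begin{rem}[Comparison with BK's proof]
Both proofs use the symmetry argument of JS and cancel a cycle once. They differ in three places.
\begin{enumerate}[label=(\alph*)]
\item BK's auxiliary coupling, cycle decomposition, and edge count, which make up the bulk of the proof of their Lemma~2, are replaced by a numbering of the types and the single display \eqref{eq:lies}. This is the main saving. The numbering depends only on which lies occur, and no probability has to be traced along paths.
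\item The translation between report vectors, couplings, and kernels is replaced by one projection in $M_i$.
\item The two total variation inequalities in their Lemma~1 are replaced by a union bound.
\end{enumerate}
\end{rem}

\begin{rem}[No order on types is assumed]
The numbering is read off the agent's report, and it may change with his realized type vector. It plays no role in defining the strategies, and preferences need not be monotone in it.
\end{rem}

\section{Extensions}\label{sec:ext}

The two results below come from the same argument. Neither is used in the proof of Theorem~\ref{thm:main}.

\subsection{Few problems and several agents}

Theorem~\ref{thm:main}\ref{it:tight} concerns one agent who has at least as many problems as types. In general, a chain of lies is limited both by the number of types and by the number of problems. Let $L_i=\min\{|\Theta_i|-1,K\}$.

\begin{thm}[Exact constants]\label{thm:exact}
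Theorem~\ref{thm:main}\ref{it:upper} holds with $L_i$ in place of $|\Theta_i|-1$. Conversely, fix $n$, $\Theta$, $K$, and constants $C_1,\ldots,C_n\geq0$ with $C_i<L_i$ for some $i$. There exist $(\XX,u,\pi)$, quotas $q$, and a $q$-cyclically monotone $x$ for which no equilibrium of any linking mechanism satisfies \eqref{eq:bound} at every $\bt$ with the constants $C_1,\ldots,C_n$.
\end{thm}

In particular, one agent's constant cannot be lowered by raising the others'.

\subsection{Stability of optimal couplings}

BK use cycle decomposition again in their Lemma~3, a stability result for transport problems. Let $Y$ and $Z$ be finite sets and let $c\colon Y\times Z\to\R$. An \emph{optimal coupling} of $p\in\Delta(Y)$ and $q\in\Delta(Z)$ minimizes the expectation of $c$ among the distributions on $Y\times Z$ with marginals $p$ and $q$.

\begin{thm}[Lipschitz bound]\label{thm:Lip}
Let $\gamma$ be an optimal coupling of $p$ and $q$. Any $p'\in\Delta(Y)$ and $q'\in\Delta(Z)$ have an optimal coupling $\gamma'$ with
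\[
  \|\gamma'-\gamma\|\leq\min\{|Y|-1,|Z|\}\,\|p'-p\|+\min\{|Y|,|Z|-1\}\,\|q'-q\|.
\]
\end{thm}

BK's Lemma~3 is this inequality with the larger of the two coefficients on both terms.

\section{Conclusion}\label{sec:conclusion}

Once cycles are removed, every lie is an overstatement on a suitable scale, and the quota determines the total amount of overstatement. BK's constant $|\Theta_i|-1$ is the length of that scale. Their bound is attained when the surplus of cases is at the bottom of the scale, the shortage is at the top, and every lie climbs exactly one step.

\newpage
\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Equilibrium}
For each agent $i$ and type vector $\bt_i$, consider the linear function
\[
  V_i(\br_i\mid\bt_i)=\frac1K\sum_{k=1}^K\sum_{b\in\Theta_i}r_i^k(b)\,v_i(b\mid\theta_i^k).
\]
Its maximizers over the polytope $M_i$ form a nonempty, compact, convex set. Let $\sigma_i(\bt_i)$ be the unique point of this set nearest, in Euclidean distance, to the truthful vector $(\delta_{\theta_i^1},\ldots,\delta_{\theta_i^K})$.

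By uniqueness, permuting the entries of $\bt_i$ permutes those of $\sigma_i(\bt_i)$ in the same way. The entries of $\bt_i$ are i.i.d., so $\E[\sigma_i^k(\bt_i)]$ does not depend on $k$. By the quota, it equals $q_i$. Since the agents' type vectors are independent, the types drawn from the reports of $i$'s opponents have distribution $q_{-i}$ on every problem, whatever $\bt_i$ is. Hence $V_i(\cdot\mid\bt_i)$ is agent $i$'s interim payoff against $\sigma_{-i}$, and $\sigma$ is a Bayes--Nash equilibrium.

\paragraph{Upper bound}
Fix $i$ and $\bt_i$. Let $\br=\sigma_i(\bt_i)$, $p=\marg\bt_i$, and $m=|\Theta_i|$. For distinct types $a$ and $b$, write $a\to b$ if $\theta_i^k=a$ and $r^k(b)>0$ for some $k$.

These arrows contain no cycle. Suppose that $a_1\to\cdots\to a_J\to a_{J+1}=a_1$, with $a_1,\ldots,a_J$ distinct. For each $j$, take a problem witnessing $a_j\to a_{j+1}$, and on that problem shift the same small probability $\varepsilon>0$ from $a_{j+1}$ to $a_j$. Each type on the cycle gains and loses $\varepsilon$, so the quota still holds. By \eqref{eq:CM}, $V_i$ does not fall. Every altered coordinate moves strictly closer to its truthful value of $0$ or $1$. This contradicts the choice of $\br$.

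We can therefore name the types $1,\ldots,m$ so that $a\to b$ implies $a<b$: repeatedly give the next number to a type that receives no arrow from the types not yet numbered. Every lie now overstates the type by at least $1$, so
\begin{equation}\label{eq:lies}
\begin{aligned}
  \frac1K\sum_{k=1}^K\bigl(1-r^k(\theta_i^k)\bigr)
  &\leq\frac1K\sum_{k=1}^K\sum_{b=1}^m r^k(b)\,(b-\theta_i^k)
  =\sum_{b=1}^m b\,\bigl(q_i(b)-p(b)\bigr)\\
  &=\sum_{t=2}^{m}\sum_{b\geq t}\bigl(q_i(b)-p(b)\bigr)
  \leq(m-1)\|q_i-p\|.
\end{aligned}
\end{equation}
The first equality is the quota constraint. In the second, the term $t=1$ is omitted because it is zero.

Finally, fix $\bt$ and let $\br_i=\sigma_i(\bt_i)$ for every $i$. On problem $k$, the mechanism uses the lottery $x(\theta^k)$ unless the type drawn for some agent is false. By the union bound,
\[
  \|g^k(\sigma(\bt))-x(\theta^k)\|\leq\sum_{i=1}^n\bigl(1-r_i^k(\theta_i^k)\bigr).
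\]
Averaging over $k$ and applying \eqref{eq:lies} to each agent gives \eqref{eq:bound}.

\paragraph{Tightness}
Let $\Theta=\XX=\{1,\ldots,m\}$ with $2\leq m\leq K$, and let $x(a)=\delta_a$. Type $a$ gets utility $u(b,a)=\min\{b-a,1\}$ from decision $b$. Condition \eqref{eq:CM} holds because its left side is $0$ and its right side is at most $\sum_j(a_{j+1}-a_j)=0$. Consider the $K$-vectors
\[
  \bt=(1,2,\ldots,m-1,\,1,\ldots,1),\qquad\hat{\bt}=(2,3,\ldots,m,\,1,\ldots,1),
\]
and set $q=\marg\hat{\bt}$. Then $\|q-\marg\bt\|=1/K$.

Suppose that an equilibrium of some linking mechanism satisfies \eqref{eq:bound} with constant $C$. At $\hat{\bt}$ the error is zero, so the decision vector is $\hat{\bt}$ with certainty. Type $\bt$ can therefore earn $(m-1)/K$ by imitating $\hat{\bt}$. On the other hand, a correct decision gives him $0$ and a wrong one gives him at most $1$. His equilibrium payoff is thus at most the decision error at $\bt$, which is at most $C/K$. Hence $C\geq m-1$. \qed

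\section{Proofs of the extensions}\label{app:ext}

Both proofs use the last step of \eqref{eq:lies} in the following form. If $h$ maps a finite set into $\{0,\ldots,L\}$, then for any distributions $\mu$ and $\nu$ on that set,
\begin{equation}\label{eq:layers}
  \sum_bh(b)\bigl(\nu(b)-\mu(b)\bigr)=\sum_{t=1}^L\bigl(\nu\{h\geq t\}-\mu\{h\geq t\}\bigr)\leq L\|\nu-\mu\|.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:exact}}

\paragraph{Upper bound}
Keep the equilibrium and the arrows from Appendix~\ref{app:main}. Let $h(b)$ be the largest number of arrows in a chain ending at $b$. As there are no cycles, the arrows of such a chain start at distinct types, all of which occur in $\bt_i$ and differ from $b$. Thus $0\leq h\leq L_i$. Also, $a\to b$ implies $h(b)\geq h(a)+1$. In \eqref{eq:lies}, replace $b-\theta_i^k$ by $h(b)-h(\theta_i^k)$ and apply \eqref{eq:layers}. The rest of the proof is unchanged.

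\paragraph{Tightness}
Suppose that $0\leq C_i<L_i$. Let $\Theta_i=\XX=\{1,\ldots,m\}$, $x(\theta)=\delta_{\theta_i}$, and $u_i(b,a)=\min\{b-a,1\}$. For $j\neq i$, let $u_j=0$ and let $q_j=\delta_{z_j}$ for some $z_j\in\Theta_j$. Put
\[
  \bt_i=(1,\ldots,L_i,\,1,\ldots,1),\qquad\hat{\bt}_i=(2,\ldots,L_i+1,\,1,\ldots,1),
\]
each with $K-L_i$ trailing ones, and let $q_i=\marg\hat{\bt}_i$. As before, $x$ is $q$-cyclically monotone and $\|q_i-\marg\bt_i\|=1/K$.

Let $1-\eta$ be the probability that every opponent $j$ has type $z_j$ on every problem. Choose full-support priors for which $\eta$ is so small that
\begin{equation}\label{eq:eta}
  (1-\eta)(L_i-C_i)>\eta mK.
\end{equation}
Suppose that an equilibrium satisfies \eqref{eq:bound} with the constants $C_1,\ldots,C_n$. On the event just described, the opponents' terms in the bound vanish. Off that event, we use only that $1-m\leq u_i\leq1$. Arguing as in Appendix~\ref{app:main}, type $\bt_i$ earns at most $(1-\eta)C_i/K+\eta$ in equilibrium, and at least $(1-\eta)L_i/K-\eta(m-1)$ by imitating $\hat{\bt}_i$. By \eqref{eq:eta}, imitation is strictly profitable, a contradiction. \qed

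\subsection{Proof of Theorem~\ref{thm:Lip}}

We may change one marginal at a time and use the triangle inequality. By symmetry, it then suffices to treat $q'=q$. Take $Y$ and $Z$ to be disjoint. Let $\gamma'$ be the optimal coupling of $p'$ and $q$ nearest to $\gamma$ in Euclidean distance, and let $d=\gamma'-\gamma$. Write $y\to z$ if $d(y,z)<0$, and $z\to y$ if $d(y,z)>0$.

Suppose that these arrows contain a cycle through distinct points. Let $s(y,z)$ be the sign of $d(y,z)$ on the pairs used by the cycle, and $0$ elsewhere. Both marginals of $s$ vanish. For small $\varepsilon>0$, the arrays $\gamma+\varepsilon s$ and $\gamma'-\varepsilon s$ lie coordinatewise between $\gamma$ and $\gamma'$, so they are nonnegative. Optimality of $\gamma$ gives $\sum_{y,z}c(y,z)s(y,z)\geq0$. Hence $\gamma'-\varepsilon s$ is an optimal coupling of $p'$ and $q$ that is nearer to $\gamma$, a contradiction.

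For $w\in Y\cup Z$, let $h(w)$ be the largest number of arrows from $Y$ to $Z$ in a chain ending at $w$. If $w\in Y$, these arrows start at distinct points of $Y\setminus\{w\}$ and end at distinct points of $Z$. So $0\leq h\leq L$ on $Y$, where $L=\min\{|Y|-1,|Z|\}$. Moreover, $h(y)-h(z)\leq-1$ when $d(y,z)<0$, and $h(y)-h(z)\geq0$ when $d(y,z)>0$. Since the $Z$-marginal of $d$ is zero,
\begin{align*}
  \|\gamma'-\gamma\|=\sum_{(y,z):\,d(y,z)<0}|d(y,z)|
  &\leq\sum_{y,z}d(y,z)\bigl(h(y)-h(z)\bigr)\\
  &=\sum_yh(y)\bigl(p'(y)-p(y)\bigr)\leq L\|p'-p\|,
\end{align*}
where the last step is \eqref{eq:layers}. \qed

\end{document}
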